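\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cone}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Ito's theorems]{A short proof of Ito's theorems on the space of parametrized rational curves in Grassmannians}
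\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito described the small $\Q$-factorial modifications and the contractions of the Quot schemes of trivial bundles on $\P^1$, and deduced that these schemes are log Fano Mori dream spaces. We give a shorter proof of these results, valid in every characteristic. The two curves which determine the nef cone of a model also force the modification to be small, so that no stratification of the exceptional loci is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$, a $k$-vector space $V$ of dimension $n$, and integers $d\ge0$ and $0\le r\le n-1$. Put $s=n-r$, and write $V_T=V\otimes\cO_T$ for a scheme $T$. The quotients of $V_{\P^1}$ of rank $r$ and degree $d$ form a Quot scheme $R$. The locally free ones form an open subset $R^\circ$, the space of degree $d$ maps from $\P^1$ to the Grassmannian $\Gr(s,V)$ of $s$-dimensional subspaces.

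Str\o mme \cite{St} showed that $R$ is a smooth projective variety. Let $\cQ$ be the universal quotient, and let $\pi$ denote any projection $\P^1\times T\to T$. For $s\ge2$ and $d\ge1$, he proved that the classes
\[
\alpha=c_1(\pi_*\cQ(d))-c_1(\pi_*\cQ(d-1)),\qquad \beta=c_1(\pi_*\cQ(d-1))
\]
form a basis of $\Pic(R)$ and span the nef cone $\Nef(R)$. The effective cone $\Eff(R)$ was found by Jow \cite{Jo}, and the movable cone $\Mov(R)$ by Venkatram \cite{Ve}. Ito \cite{It} then described all the models in the minimal model program of $R$. Gangopadhyay and Ito \cite{GI} have since obtained analogous results for complex curves of genus at least two, in large degree.

Our aim is to give a shorter proof of the results of \cite{It}. We state them first, under their original numbers.

\begin{defn}
An open subset of a variety is \emph{large} if its complement has codimension at least two. A \emph{small $\Q$-factorial modification (SQM)} of $R$ is a birational map to a normal $\Q$-factorial projective variety which restricts to an isomorphism of large open subsets \cite{HK}. We use it to identify divisor classes. A \emph{contraction} is a morphism $\varphi:X\to Y$ of normal projective varieties with $\varphi_*\cO_X=\cO_Y$. We say that the pullback of a very ample class \emph{defines} $\varphi$.
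\end{defn}

\begin{defn}
Let $m\ge\lceil d/s\rceil$. A \emph{pair} over a locally noetherian $k$-scheme $T$ is a map $\iota:\cE\to V_{\P^1\times T}$, taken up to isomorphisms of $\cE$ which commute with $\iota$. It satisfies $(\star_m)$ if, for all $t\in T$,
\begin{itemize}
\item[i)] $\cE$ is a vector bundle of rank $s$ and $\deg\cE_t=-d$,
\item[ii)] $H^1(\cE_t(m-1))=0$,
\item[iii)] $\iota_t$ is injective on $H^0(\cE_t(m))$.
\end{itemize}
\end{defn}

\begin{thm}[\cite{It}]\label{thm_moduli}
For $m\ge\lceil d/s\rceil$, the pairs satisfying $(\star_m)$ have a fine moduli space $R_m$, which is a smooth projective variety. Sending a quotient to its kernel gives a birational map $\tilde g_m:R\dashrightarrow R_m$, which is an isomorphism for $m\ge d$.
\end{thm}

Let $S_j=H^0(\cO_{\P^1}(j))$, let $x,y$ be a basis of $S_1$, and set
\[
V_j=V\otimes S_j,\qquad a_j=(j+1)s-d,\qquad b_j=(j+1)r+d .
\]
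When $a_j\ge0$, we have $\dim V_j=a_j+b_j$ and we put $G_j=\Gr(a_j,V_j)$.

\begin{defn}\label{def_targets}
For $m\ge\lceil d/s\rceil$, let $X^0_m\subset G_m$ be the determinantal subscheme on which the bundle map
\[
\phi_B:V_{m-1}\to(V_m/B)^{\oplus2},\qquad v\mapsto(xv,yv)\qquad(B\in G_m)
\]
has rank at most $b_{m-1}$. Let $P=\P(\bigwedge^rV\otimes S_d^\vee)$ be the space of lines in $\bigwedge^sV\otimes S_d$. Let $f:R\to P$ send a quotient with kernel $E$ to the line spanned by $\cO(-d)\cong\det E\to\bigwedge^sV_{\P^1}$. The reduced image $K^d_{s,r}$ of $f$ is the \emph{quantum Grassmannian}.
\end{defn}

We write $\cone{\gamma,\gamma'}$ for the convex cone spanned by two classes. Put $q=\lfloor d/s\rfloor$, put $q'=\lfloor d/r\rfloor$ if $r>0$, and let
\[
\lambda_j=\beta-(d-1-j)\alpha,\qquad \lambda'_j=(d+1+j)\alpha-\beta .
\]

\begin{thm}[\cite{It}]\label{main1}
Let $s\ge2$, $d\ge1$ and $r\in\{0,1\}$.
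\begin{enumerate}
\item For $q+1\le m\le d-1$, the map $\tilde g_m$ is an SQM. The classes $\lambda_{m-1},\lambda_m$ are base point free on $R_m$ and span $\Nef(R_m)$.
\item With $R_d=R$, we have
\[
\Mov(R)=\bigcup_{m=q+1}^d\Nef(R_m)=\cone{\lambda_q,\alpha},\qquad
\Eff(R)=\cone{\lambda_{\lceil d/s\rceil-1},\,2d\alpha-r\beta}.
\]
\item The class $\alpha$ defines the contraction $f:R\to P$, which is of fiber type if $r=0$ and divisorial if $r=1$.
\item The class $\lambda_q$ defines a contraction $R_{q+1}\to G_q$, which is of fiber type if $s\nmid d$ and divisorial if $s\mid d$.
\item For $q+1\le m\le d-1$, the class $\lambda_m$ defines small contractions $R_m\to X^0_m\leftarrow R_{m+1}$.
\end{enumerate}
\end{thm}

For $r\ge1$, replacing $(V,r,s)$ by $(V^\vee,s,r)$ gives objects $R'$, $R'_m$, $G'_m$, $X'^{\,0}_m$ and $f'$. Since $\bigwedge^rV^\vee\cong\bigwedge^sV$, the target of $f'$ is again $P$.

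\begin{thm}[\cite{It}]\label{main2}
Let $r,s\ge2$ and $d\ge1$.
\begin{enumerate}
\item Theorem \ref{main1}\,(1) holds. Moreover $R'$ and the $R'_m$ with $q'+1\le m\le d-1$ are SQMs of $R$, with
\[
\Nef(R')=\cone{\alpha,\,2d\alpha-\beta},\qquad \Nef(R'_m)=\cone{\lambda'_{m-1},\lambda'_m},
\]
and these generators are base point free.
\item With $R_d=R$ and $R'_d=R'$, we have (see Figure \ref{fig})
\begin{align*}
\Mov(R)&=\bigcup_{m=q+1}^d\Nef(R_m)\cup\bigcup_{m=q'+1}^d\Nef(R'_m)=\cone{\lambda_q,\lambda'_{q'}},\\
\Eff(R)&=\cone{\lambda_{\lceil d/s\rceil-1},\lambda'_{\lceil d/r\rceil-1}}.
\end{align*}
\item Theorem \ref{main1}\,(4) holds.
\item The class $\lambda'_{q'}$ defines a contraction $R'_{q'+1}\to G'_{q'}$, which is of fiber type if $r\nmid d$ and divisorial if $r\mid d$.
\item Theorem \ref{main1}\,(5) holds.
\item For $q'+1\le m\le d-1$, the class $\lambda'_m$ defines small contractions $R'_m\to X'^{\,0}_m\leftarrow R'_{m+1}$.
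\item The class $\alpha$ defines small contractions $f:R\to K^d_{s,r}$ and $f':R'\to K^d_{s,r}$.
\end{enumerate}
\end{thm}

\begin{figure}[htbp]
\[
\xymatrix@C=2.3em{
\lambda_q\ar@{-}[r]^-{R_{q+1}}&\lambda_{q+1}\ar@{.}[r]&\lambda_{d-1}\ar@{-}[r]^-{R}&\alpha\ar@{-}[r]^-{R'}&\lambda'_{d-1}\ar@{.}[r]&\lambda'_{q'+1}\ar@{-}[r]^-{R'_{q'+1}}&\lambda'_{q'}
}
\]
\caption{A slice of $\Mov(R)$. For $r\le1$ it ends at $\alpha$.}\label{fig}
\end{figure}

A smooth projective variety with $\Pic_\Q=N^1_\Q$ is a \emph{Mori dream space} \cite{HK} if its movable cone is the union of the nef cones of finitely many SQMs, the identity among them, and each of these cones is spanned by finitely many semiample classes.

\begin{cor}[\cite{It}]\label{cor_MDS}
For all $0\le r\le n-1$ and $d\ge0$, the variety $R$ is a Mori dream space. It is also log Fano: some effective $\Q$-divisor $D$ makes $(R,D)$ klt and $-(K_R+D)$ ample.
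\end{cor}

The central point is that $\tilde g_m$ is small. In \cite[Section 4]{It} this comes from a dimension count. The images of the two projections of $R_m$ are stratified by degeneracy loci, each locus is identified with the image of another moduli space, the two stratifications are compared, and the exceptional sets are measured stratum by stratum. The proof in \cite{GI} also goes through dimension estimates.

We argue as follows instead. Each $R_m$ is the quotient of an open subset $W_m$ of one vector space $W$ by $\GL(s+d)\times\GL(d)$. The two determinant characters generate $\Pic(R_m)$, and a divisor in $W\setminus W_m$ would give a relation between them. One curve contracted by each of two morphisms rules out any relation. Hence $W_m$ is large in $W$, and $\tilde g_m$ is small. The same two curves give the nef cone.

The remaining steps also become shorter. One lemma treats every boundary ray without using canonical classes, and an isomorphism of vector bundles replaces the Chern class computation comparing $R$ with $R'$. Str\o mme's descriptions of $\Pic(R)$ and $\Nef(R)$ are recovered along the way.

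\begin{rem}
The two presentations of $R_m$ in Propositions \ref{prop_rep} and \ref{prop_frame} are due to Str\o mme for $R$ and to Ito in general. The use of Serre's criterion in Proposition \ref{prop_wall} also follows \cite{It}. The relation between the Picard number of a quotient and the divisors removed is known in invariant theory; see \cite[Proposition 5.1]{KKV} and \cite[Theorem 1.1]{Ma}. What we add is its use, together with explicit curves, to prove smallness. All these steps are proved below.
\end{rem}

Apart from textbook facts, we quote two results. They serve only to show that the targets $X^0_m$ and $K^d_{s,r}$ are normal, and \cite{It} needs them for the same purpose.
\begin{itemize}
\item[(A)] For a map between vector bundles of ranks $e,e'$ on a smooth variety, the subscheme where the rank is at most $\rho$ is Cohen--Macaulay if it has codimension $(e-\rho)(e'-\rho)$ \cite{HE}.
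\item[(B)] For $r\ge1$, the closure of $f(R^\circ)$ in $P$ has a normal homogeneous coordinate ring \cite[Corollary 17]{SS}.
\end{itemize}

Sections \ref{sec_con} and \ref{sec_sm} contain the proof of Theorem \ref{thm_moduli} and the criterion for $W_m$ to be large. Section \ref{sec_proj} provides the curves and the small contractions. Section \ref{sec_cones} completes the proofs of Theorems \ref{main1}, \ref{main2} and Corollary \ref{cor_MDS}. The characteristic of $k$ is arbitrary.

\section{Construction of the moduli spaces}\label{sec_con}

Both presentations of $R_m$ come from the following resolution.

\begin{lem}[{cf.\ \cite[Proposition 1.1]{St}}]\label{lem_res}
A vector bundle $\cF$ on $\P^1\times T$ satisfies $H^1(\cF_t(-1))=0$ for all $t$ if and only if there is an exact sequence
\[
0\to(\pi^*A)(-1)\to\pi^*B\to\cF\to0
\]
with $A,B$ vector bundles on $T$. The sequence is unique up to unique isomorphism, functorial in $\cF$, and compatible with base change. Explicitly, $A=\pi_*\cF(-1)$, $B=\pi_*\cF$, and the first map is given by $u\mapsto xu\otimes y-yu\otimes x$.
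\end{lem}

\begin{proof}
If the vanishing holds, the two direct images are vector bundles and commute with base change. On $\P^1\times\P^1\times T$, take the resolution $0\to\cO(-1,-1)\to\cO\to\cO_\Delta\to0$ of the diagonal. Tensor it with the pullback of $\cF$ along one projection to $\P^1\times T$, and push forward along the other. This gives the explicit sequence.

Conversely, any sequence as stated is exact on fibers, which gives the vanishing. Since $\cO(-1)$ has no cohomology, $B\to\pi_*\cF$ is an isomorphism, and it identifies the sequence with the explicit one.
\end{proof}

A pair $E\to V_{\P^1}$ over a field which satisfies $(\star_m)$ has
\begin{equation}\label{eq_split}
E\cong\bigoplus_{i=1}^s\cO(-e_i),\qquad 0\le e_i\le m,\qquad \sum e_i=d .
\end{equation}
Indeed, ii) says that $e_i\le m$, and a summand of positive degree would map to zero, contrary to iii). Conversely, every bundle \eqref{eq_split} injects into $V_{\P^1}$ by a diagonal matrix, and every injection satisfies $(\star_m)$.

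\begin{prop}\label{prop_rep}
The pairs satisfying $(\star_m)$ are represented by the closed subscheme
\[
R_m=\{(A,B)\in G_{m-1}\times G_m\mid xA+yA\subset B\}.
\]
For $m\ge d$ we have $R_m=R$.
\end{prop}

\begin{proof}
Given such a pair over $T$, the sheaves $A=\pi_*\cE(m-1)$ and $B=\pi_*\cE(m)$ are vector bundles of ranks $a_{m-1}$ and $a_m$. By iii), $B$ is a subbundle of $(V_m)_T$. Multiplication by $x$ embeds each fiber of $A$ in that of $B$, so $A$ is a subbundle of $(V_{m-1})_T$. Thus $(A,B)\in R_m(T)$.

Given $(A,B)\in R_m(T)$, the first map in the resolution of $V_{\P^1\times T}(m)$ restricts to a subbundle inclusion $(\pi^*A)(-1)\to\pi^*B$. Call its cokernel $\cE(m)$. It has rank $s$ and degree $ms-d$ on fibers, and it maps to $V_{\P^1\times T}(m)$. By Lemma \ref{lem_res}, this pair satisfies $(\star_m)$ and the two constructions are mutually inverse.

Now let $m\ge d$. The scheme $R$ represents the pairs which satisfy i) and are injective on every fiber. A subsheaf of $V_{\P^1}$ of rank $s$ and degree $-d$ has the form \eqref{eq_split}, so it satisfies $(\star_m)$. On the other hand, suppose that a pair over a field satisfies i) and has kernel $E_0\ne0$. Its image has degree at most $0$, so $\deg E_0\ge-d$. Then $\chi(E_0(m))\ge m+1-d>0$, and iii) fails.
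\end{proof}

We denote the projections of $R_m$ to $G_{m-1}$ and $G_m$ by $\pr_1$ and $\pr_2$.

\section{Smoothness and the Picard group of $R_m$}\label{sec_sm}

Let $\cE$ be the universal bundle on $\P^1\times R_m$. By \eqref{eq_split}, Lemma \ref{lem_res} applies to $\cE^\vee$. The dual of its resolution is
\begin{equation}\label{eq_MN}
0\to\cE\to\pi^*M\to(\pi^*N)(1)\to0,
\end{equation}
where $M=(\pi_*\cE^\vee)^\vee$ has rank $s+d$ and $N=(\pi_*\cE^\vee(-1))^\vee$ has rank $d$.

The group $\Gamma=\GL(s+d)\times\GL(d)$ acts on the vector space
\[
W=\Hom\bigl(\cO_{\P^1}^{\oplus s+d},\cO_{\P^1}(1)^{\oplus d}\bigr)\oplus\Hom(k^{s+d},V).
\]
Let $W_m$ be the open set of all $(\nu,\mu)$ such that $\nu$ is surjective and $\mu:\ker\nu\to V_{\P^1}$ satisfies $(\star_m)$.

\begin{prop}\label{prop_frame}
$W_m$ is the principal $\Gamma$-bundle of frames of $M$ and $N$ over $R_m$.
\end{prop}

\begin{proof}
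A $T$-point of the frame bundle is a pair satisfying $(\star_m)$ with trivializations of its bundles $M$ and $N$. Then \eqref{eq_MN} gives $\nu$. Since $\Hom(\cE,V_{\P^1\times T})=\Hom(M,V_T)$, the map $\iota$ is the restriction of a unique $\mu$. Conversely, a $T$-point $(\nu,\mu)$ of $W_m$ gives a pair with $\cE=\ker\nu$. By Lemma \ref{lem_res}, the sequence defined by $\nu$ is identified with \eqref{eq_MN} in exactly one way, and this trivializes $M$ and $N$. The two constructions are equivariant and mutually inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_moduli}]
By Proposition \ref{prop_rep}, $R_m$ is a projective fine moduli space. An injective pair of the form \eqref{eq_split} with all $e_i\le\lceil d/s\rceil$ lies in every $R_m$. The open set $W_m\subset W$ is Zariski locally the product of $R_m$ and $\Gamma$. Hence $R_m$ is smooth and irreducible, of dimension $\dim W-\dim\Gamma=nd+rs$.

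The conditions $(\star_m)$ are open. So the pairs satisfying both $(\star_m)$ and $(\star_l)$ form a common nonempty open subset $R_m\cap R_l$ of $R_m$ and $R_l$, with preimage $W_m\cap W_l$. The case $l=d$ gives $\tilde g_m$.
\end{proof}

On every $R_m$ we put
\begin{equation}\label{eq_classes}
\alpha=c_1(N)-c_1(M),\qquad \lambda_j=c_1(N)+(j+1)\alpha .
\end{equation}
These classes agree on the overlaps $R_m\cap R_l$. For $j=m-1,m$, the sequence \eqref{eq_MN} gives an exact sequence
\[
0\to\pi_*\cE(j)\to M\otimes S_j\to N\otimes S_{j+1}\to0,
\]
so that $\lambda_j=-c_1(\pi_*\cE(j))$. For $m=d$, this shows that \eqref{eq_classes} is consistent with the Introduction. For every $m$, it shows that
\begin{equation}\label{eq_ample}
\lambda_{m-1}=\pr_1^*\cO(1),\qquad\lambda_m=\pr_2^*\cO(1),\qquad \lambda_{m-1}+\lambda_m\text{ is ample on }R_m .
\end{equation}
By \eqref{eq_MN} we also have $(\det\cE)(d)=\pi^*\cO(-\alpha)$. On $R$, therefore, $\bigwedge^s\iota$ embeds $\cO(-\alpha)$ as a subbundle of $\bigwedge^sV_R\otimes S_d$. Thus $f$ is a morphism and $\alpha=f^*\cO(1)$.

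The next lemma takes the place of the dimension count.

\begin{lem}\label{lem_key}
If $\Pic(R_m)$ has rank at least two, then $\lambda_{m-1},\lambda_m$ is a basis of it, and $W_m$ is large in $W$.
\end{lem}

\begin{proof}
Let $Z\subset W$ be a $\Gamma$-stable prime divisor. Its equation $h$ is unique up to a scalar. So $\Gamma$ acts on $h$ by a character, which is a product of powers of the two determinants. Hence $h$ descends to a section of
\[
(\det M)^{u}\otimes(\det N)^{v}\qquad\text{for some }u,v\in\Z,
\]
whose divisor pulls back to $Z\cap W_m$. Every prime divisor of $R_m$ arises in this way, from the closure of its preimage. Thus $c_1(M),c_1(N)$ generate $\Pic(R_m)$, and by hypothesis they form a basis. By \eqref{eq_classes}, so do $\lambda_{m-1},\lambda_m$.

Suppose that a prime divisor $Z$ is a component of $W\setminus W_m$. It is $\Gamma$-stable, because $\Gamma$ is connected. The corresponding section has no zeros, so $u=v=0$. Then $h$ descends to a regular function on the projective variety $R_m$. Hence $h$ is constant, which is absurd.
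\end{proof}

\section{Curves contracted by the projections}\label{sec_proj}

From here until the proof of Corollary \ref{cor_MDS}, we assume that $s\ge2$ and $d\ge1$. In particular $q\le d-1$, and $b_j>0$ for $j\ge-1$.

\begin{lem}\label{lem_curves}
Each of the following morphisms contracts a curve:
\begin{enumerate}
\item $\pr_1:R_{m+1}\to G_m$ for $q\le m\le d-1$,
\item $\pr_2:R_m\to G_m$ for $q+1\le m\le d-1$,
\item $f:R\to P$.
\end{enumerate}
\end{lem}

\begin{proof}
First let $d/s\le m\le d-1$. Then $0\le d-m-1\le(s-1)m$, so there is a subsheaf
\[
F=\bigoplus_{i=1}^{s-1}\cO(-e_i)\subset V_{\P^1},\qquad 0\le e_i\le m,\qquad\sum e_i=d-m-1 .
\]
For $j\ge m-1$ we have $h^0(F(j))=a_j+m-j$. In particular $B=H^0(F(m))$ is a point of $G_m$. The fiber $\pr_1^{-1}(B)$ contains all subspaces of $V_{m+1}$ which have $H^0(F(m+1))$ as a hyperplane. They form a projective space of dimension $b_{m+1}>0$. The fiber $\pr_2^{-1}(B)$ contains all hyperplanes of $H^0(F(m-1))$. They form a projective space of dimension $ms-d$, which is positive if $m\ge q+1$.

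This proves (2), and it proves (1) unless $m=q<d/s$. In that case $a_q<s$, so every $A\in G_q$ satisfies
\begin{equation}\label{eq_fiber}
\dim(xA+yA)\le2a_q<a_{q+1}<\dim V_{q+1}.
\end{equation}
Hence every fiber of $\pr_1$ has positive dimension.

For (3), take a subsheaf $F\subset V_{\P^1}$ of rank $s$ and degree $1-d$, and a point $p\in\P^1$. The kernels of the surjections $F\to k(p)$ form a $\P^{s-1}$ in $R$. They all have determinant $(\det F)(-p)\subset\bigwedge^sV_{\P^1}$, so they lie in one fiber of $f$.
\end{proof}

\begin{prop}\label{prop_SQM}
For $q+1\le m\le d$, the set $W_m$ is large in $W$, the map $\tilde g_m$ is an SQM, and $\Pic(R_m)=N^1(R_m)=\Z\alpha\oplus\Z\beta$. The cone $\Nef(R_m)$ is spanned by the base point free classes $\lambda_{m-1},\lambda_m$ if $m<d$, and by the base point free classes $\beta,\alpha$ if $m=d$.
\end{prop}

\begin{proof}
The two named classes are pulled back by $\pr_1,\pr_2$ if $m<d$, and by $\pr_1,f$ if $m=d$. By Lemma \ref{lem_curves}, each has degree zero on some curve. By \eqref{eq_ample} a positive combination of them is ample (for $m=d$ it is $2\beta+\alpha$), so the other class has positive degree on that curve. Hence the two classes are numerically independent, and Lemma \ref{lem_key} applies. The same two curves show that a combination of the two classes is nef only if both coefficients are nonnegative.

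Finally, $W_m\cap W_d$ is large in $W$. So $R_m\cap R$ is large in both $R_m$ and $R$.
\end{proof}

\begin{prop}\label{prop_wall}
For $q+1\le m\le d-1$, the scheme $X=X^0_m$ is a normal variety, and $\pr_2:R_m\to X$ and $\pr_1:R_{m+1}\to X$ are small contractions.
\end{prop}

\begin{proof}
A point $(A,B)$ lies in $R_m$ exactly when $A\subset\ker\phi_B$. So $\pr_2$ maps $R_m$ onto $X$, and $X$ is irreducible. On the open subscheme $X^\circ\subset X$ where $\phi$ has rank exactly $b_{m-1}$, its kernel is a subbundle of rank $a_{m-1}$. Hence $\pr_2$ is an isomorphism over $X^\circ$, with inverse $B\mapsto(\ker\phi_B,B)$.

The set $U=R\cap R_m$ consists of injective pairs, so it also lies in $R_{m+1}$. It is large in $R_m$ and in $R_{m+1}$, since $W_d\cap W_m$ is large in $W$. On $U$, both projections send $E$ to $B=H^0(E(m))$. As $x$ and $y$ have no common zero, any $v\in V_{m-1}$ with $xv,yv\in B$ is a section of the subsheaf $E(m-1)$. Thus $\ker\phi_B=H^0(E(m-1))$ and $B\in X^\circ$. It follows that both projections restrict to the same open immersion $U\to X$. In particular $\pr_1$ also maps onto $X$, and $\dim X=nd+rs$.

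The complement of $U$ in $X$ lies in $\pr_2(R_m\setminus U)$, so $X$ is smooth in codimension one. Since $nd+rs=sb_m-ra_{m-1}$, the codimension of $X$ in $G_m$ is
\[
a_mb_m-sb_m+ra_{m-1}=a_{m-1}(2b_m-b_{m-1}).
\]
Hence $X$ is Cohen--Macaulay by (A), and normal by Serre's criterion. The two projections are therefore birational contractions. They are open immersions on a large open set and they contract curves, so they are small.
\end{proof}

\section{The movable and effective cones}\label{sec_cones}

An SQM preserves $\Mov$ and $\Eff$. For $R$ these are plane convex cones containing no line, so it suffices to find two edges of each. All of them come from the following lemma.

\begin{lem}\label{lem_edge}
Let $X=R_m$ with $q+1\le m\le d$, and let $Y$ be a Grassmannian of positive dimension. Let $\varphi:X\to Y$ be a morphism which contracts a curve $C$, and put $L=\varphi^*\cO(1)$.
\begin{enumerate}
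\item Suppose that $\dim X>\dim Y$ and $\varphi$ has a rational section. Then $\varphi$ is a contraction of fiber type, and $L$ spans an edge of both $\Mov(X)$ and $\Eff(X)$.
\item Suppose that $\varphi$ maps an open set $U$ isomorphically onto a large open subset of $Y$. Then $\varphi$ is a divisorial contraction, and $L$ spans an edge of $\Mov(X)$. Any class $\gamma$ with $\gamma|_U=0$ and $\gamma\cdot C<0$ spans an edge of $\Eff(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases, the finite part of the Stein factorization has an integral source and a rational section. It is thus birational, hence an isomorphism since $Y$ is normal. So $\varphi$ is a contraction. All contracted curves are orthogonal to $L$, so they are numerically proportional to $C$.

(1) Contracted curves cover $X$, so every effective divisor has nonnegative degree on $C$. The base point free class $L$ has degree zero on $C$.

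(2) We have $\Pic(U)=\Z L$ and $\cO(U)^\times=k^\times$. So the prime divisors in $X\setminus U$ form a basis of the kernel of $\Pic(X)\to\Pic(U)$. Hence there is exactly one, say $D$. It is exceptional, since $\varphi^{-1}(\varphi(U))=U$. Write classes on $X$ as $uL-vD$. A prime divisor $Z\ne D$ equals $\varphi^*\varphi_*Z-vD$ with $v\ge0$, so its class has $u>0$ and $v\ge0$. Therefore $u\ge0$ on $\Eff(X)$ and $v\ge0$ on $\Mov(X)$. Thus $D$ and $L$ span edges of these two cones respectively.

An ample class has $v\ge0$, so $D$ is negative on every contracted curve. Hence $D$ is the whole exceptional locus, and $\gamma\in\Z D$ is a positive multiple of $D$.
\end{proof}

\begin{lem}\label{lem_end}
The morphism $\pr_1:R_{q+1}\to G_q$ is a contraction, of fiber type if $s\nmid d$ and divisorial if $s\mid d$. The classes $\lambda_q$ and $\lambda_{\lceil d/s\rceil-1}$ span edges of $\Mov(R)$ and $\Eff(R)$ respectively.
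\end{lem}

\begin{proof}
Suppose that $s\nmid d$, so that $\lceil d/s\rceil-1=q$. Over a dense open subset of $G_q$, the spaces $xA+yA$ form a subbundle of the trivial bundle with fiber $V_{q+1}$. By \eqref{eq_fiber} it lies locally in a subbundle of rank $a_{q+1}$, which gives a rational section. All fibers have positive dimension, so Lemma \ref{lem_edge}\,(1) applies.

Suppose that $s\mid d$. Then $a_{q-1}=0$, so $R_q=G_q$ and $\lambda_{q-1}=0$ on $R_q$. The set $U=R_q\cap R_{q+1}$ is large in $R_q$, since $W_{q+1}$ is large in $W$. On $U$ the map $\pr_1:R_{q+1}\to G_q$ is the inclusion into $R_q$. By \eqref{eq_ample}, the class $\lambda_{q-1}=2\lambda_q-\lambda_{q+1}$ is negative on the curve of Lemma \ref{lem_curves}\,(1). So Lemma \ref{lem_edge}\,(2) applies with $\gamma=\lambda_{q-1}$.
\end{proof}

We turn to the other side of $\Nef(R)$. For $r\ge1$, the map $E\mapsto(V_{\P^1}/E)^\vee$ identifies $R^\circ$ with the corresponding open subset of $R'$. Sections \ref{sec_con} and \ref{sec_sm} apply to $R'$, even when $r=1$.

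\begin{lem}\label{lem_dual}
Let $r\ge1$.
\begin{enumerate}
\item The complement of $R^\circ$ has codimension at least $r$ in $R$, and at least $s$ in $R'$.
\item On $R^\circ$ we have $f=f'$, and this map is an open immersion into $K^d_{s,r}$.
\item On $R^\circ$, the classes \eqref{eq_classes} formed for $R'$ agree with $\alpha$ and $\lambda'_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a surjective $\nu$ and a point $p\in\P^1$. The maps $\mu$ which are not injective on the $s$-dimensional space $\ker\nu(p)$ have codimension $r+1$. Letting $p$ vary and using Proposition \ref{prop_frame}, we get the bound for $R$. The case of $R'$ is symmetric.

(2) A subspace and its annihilator have the same Pl\"ucker point, so $f=f'$ on $R^\circ$. Let $K^\circ\subset K^d_{s,r}$ be the open set given by sections of $\bigwedge^sV_{\P^1}(d)$ without zeros. Then $f^{-1}(K^\circ)=R^\circ$. Evaluation is a morphism from $\P^1\times K^\circ$ to the space of lines in $\bigwedge^sV$. It sends closed points into $\Gr(s,V)$, and $K^\circ$ is reduced, so it factors through $\Gr(s,V)$. The resulting morphism $K^\circ\to R^\circ$ is inverse to $f$.

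(3) The claim for $\alpha$ follows from (2). Over $R^\circ$ the universal bundle of $R'$ is $\cQ^\vee$. The universal sequence and \eqref{eq_MN} then give
\[
N'^{\,\vee}=\pi_*\cQ(-1)\cong R^1\pi_*\cE(-1)\cong N .
\]
Since $c_1(N)=\beta-d\alpha$, we get $c_1(N')+(j+1)\alpha=\lambda'_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Parts (1), (4) and (5) are Proposition \ref{prop_SQM}, Lemma \ref{lem_end} and Proposition \ref{prop_wall}, together with \eqref{eq_ample}.

If $r=0$, then $P=|\cO_{\P^1}(d)|$ has dimension $d<nd$, and $f$ has the section $Z\mapsto\cO(-Z)\oplus\cO^{\oplus n-1}$. So Lemma \ref{lem_edge}\,(1) applies to $f$.

If $r=1$, then $G'_{d-1}$ is a point, so $f'$ identifies $R'$ with $G'_d=P$. By Lemma \ref{lem_dual}, $f$ maps $R^\circ$ isomorphically onto a large open subset of $P$. By the same lemma and \eqref{eq_ample} for $R'$, the class $\gamma=\lambda'_{d-1}=2d\alpha-\beta$ vanishes on $R^\circ$. It is negative on a curve contracted by $f$, so Lemma \ref{lem_edge}\,(2) applies.

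This proves (3). In both cases, $\alpha$ spans an edge of $\Mov(R)$ and $2d\alpha-r\beta$ spans an edge of $\Eff(R)$. They differ from the edges of Lemma \ref{lem_end}, on which the coefficient of $\beta$ is positive. Finally, the cones $\Nef(R_{q+1}),\dots,\Nef(R_d)$ form a chain in $\Mov(R)$ from one edge to the other, so they cover it. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{lem_dual}, $R'$ is an SQM of $R$, and its classes \eqref{eq_classes} are $\alpha$ and $\lambda'_j$. Since $r,s\ge2$, Propositions \ref{prop_SQM}, \ref{prop_wall} and Lemma \ref{lem_end} apply to both $R$ and $R'$. This gives (1) and (3)--(6), as well as both edges of $\Mov(R)$ and of $\Eff(R)$. The nef cones again form a chain joining the edges of $\Mov(R)$, which proves (2).

The variety $K^d_{s,r}$ is the closure of $f(R^\circ)$, so it is normal by (B). By Lemma \ref{lem_dual}, $f$ and $f'$ map onto it and are open immersions on the large open set $R^\circ$. Both contract curves by Lemma \ref{lem_curves}\,(3). This proves (7).
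\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_MDS}]
If $d=0$ or $s=1$, then $a_{d-1}=0$ and $R=G_d$ is a Grassmannian. Otherwise $R$ is a Mori dream space by Proposition \ref{prop_SQM} and Theorems \ref{main1}, \ref{main2}, and it remains to construct $D$.

By Proposition \ref{prop_frame}, the tangent bundle of $R$ is the quotient of $(M^\vee\otimes N)^{\oplus2}\oplus(M^\vee\otimes V)$ by $(M^\vee\otimes M)\oplus(N^\vee\otimes N)$. Hence
\begin{align*}
-K_R&=(s-r)c_1(N)+(n+2d)\alpha\\
&=(s-r)\lambda_q+\bigl(n+2d-(s-r)(q+1)\bigr)\alpha .
\end{align*}
The last coefficient is positive, because $s(q+1)\le d+s$. So $-K_R$ lies in the interior of $\Mov(R)$ if $s>r$. The same holds if $s=r$, since $\alpha$ is then interior, and if $s<r$, by passing to $R'$. Thus $-K_X$ is nef and big on one of our smooth SQMs $X$.

The rest is a standard argument (cf.\ \cite[Lemma 2.4]{Bi}), given here in a form valid in every characteristic. Let $H$ be an effective ample divisor on $R$, with transform $\tilde H$ on $X$, and let $H_X$ be ample on $X$. Write $-K_X\sim_\Q\delta(H_X+\tilde H)+Z$ with $\delta>0$ and $Z\ge0$. For small rational $\varepsilon>0$, the class
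\[
-K_X-\varepsilon(\delta\tilde H+Z)\sim_\Q-(1-\varepsilon)K_X+\varepsilon\delta H_X
\]
is ample. By Bertini's theorem it is represented by $\Theta/l$, with $\Theta$ smooth and $l\ge2$. Then $\Delta=\varepsilon(\delta\tilde H+Z)+\Theta/l$ has multiplicity less than one at every point of the smooth variety $X$, so $(X,\Delta)$ is klt. Let $\Delta_R$ be its transform on $R$. Since $K_X+\Delta\sim_\Q0$ and the modification is small, $(R,\Delta_R)$ has the same discrepancies as $(X,\Delta)$. Put $D=\Delta_R-\varepsilon\delta H\ge0$. Then $(R,D)$ is klt, and $-(K_R+D)\sim_\Q\varepsilon\delta H$ is ample.
\end{proof}

\end{document}
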